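\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Spinc}{\operatorname{Spin}^c}

\title{Torus twists and Stein structures on contractible $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $N$ there are compact contractible $4$-manifolds with hyperbolic boundary that carry $N$ Stein structures with pairwise non-contactomorphic boundaries. This answers a question of Karakurt, Oba and Ukida, who treated $N=2$ for irreducible boundary. We also construct a single compact contractible $4$-manifold with infinitely many Stein structures, no two of which are deformation equivalent under any diffeomorphism.
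\end{abstract}

\maketitle

\section{Introduction}

In \cite{KOU} Karakurt, Oba and Ukida asked whether, for every $N\ge 3$, there is a compact contractible $4$-manifold with irreducible boundary that admits $N$ distinct Stein structures. The standard tool for such questions is the theorem of Lisca--Mati\'c \cite{LM}, refined by Plamenevskaya \cite{Pl}, which separates Stein structures by their $\Spinc$ structures. A contractible manifold has only one $\Spinc$ structure. Karakurt--Oba--Ukida nevertheless found two Stein structures on each member of a family of Mazur manifolds, by showing that one contact boundary is planar and the other is not. To our knowledge, two has remained the largest number in the literature.

More is known when the manifold is allowed to have homology. Wan and Zhou \cite[Corollary 1.3]{WZ} used Legendrian non-simple twist knots to put any finite number of Stein structures with the same $\Spinc$ structure on a knot trace. We adapt their strategy to contractible manifolds and answer the question.

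\begin{theorem}\label{thm:finite}
For every $N\geq 1$ there are infinitely many compact contractible $4$-manifolds with hyperbolic boundary, each admitting $N$ Stein structures whose contact boundaries are pairwise non-contactomorphic.
\end{theorem}

The idea we take from \cite{WZ} is the following. One first distinguishes contact structures on a convenient manifold. One then attaches handles along knots that are Legendrian, with the same smooth framing, for all of these structures. The cobordism is the same smooth manifold in every case, so it carries the distinction to the new boundary. The remaining ambiguity is the action of a mapping class group, which has to be controlled separately.

We supply two new ingredients. First, our contact structures come from twisting one structure along a torus, and one contractible manifold turns out to fill all of them. Second, the Heegaard Floer contact invariant over $\Z/2$ used in \cite{WZ} takes only finitely many values on a given manifold, so we replace it by an integer. This is the Seiberg--Witten invariant of a closed manifold made from a symplectic cap and an auxiliary weak filling. After $k$ twists its absolute value is $|k-1|$. The main work is to construct the auxiliary filling.

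Theorem \ref{thm:finite} cannot hold with $N=\infty$. Stein fillable structures have no Giroux torsion \cite{Gay06}, and a closed $3$-manifold has only finitely many torsion-free tight structures up to contactomorphism \cite{CGH}. The Stein structures themselves are not subject to this bound. Call two Stein structures on $W$ \emph{equivalent} if some diffeomorphism of $W$ takes the first to a structure that is homotopic to the second through Stein structures.

\begin{theorem}\label{thm:infinite}
There is a compact contractible $4$-manifold with irreducible boundary that admits infinitely many pairwise inequivalent Stein structures. The induced contact structures are contactomorphic and pairwise non-isotopic.
\end{theorem}

The proof uses only that an equivalence takes one boundary contact structure to the other up to isotopy. It therefore also excludes deformations through symplectic fillings, and gives the following.

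\begin{corollary}
There is a contact homology sphere with infinitely many Stein fillings that are all diffeomorphic to one contractible manifold and are pairwise not symplectic deformation equivalent.
\end{corollary}

\begin{remark}
The infinite families of fillings in \cite{AEMS,AY} are distinguished by their smooth structures. Regluing a Stein cork as in \cite{Tange} produces non-isotopic contact structures, but these all bound the same Stein domain. Iida \cite{Iida} recently found two inequivalent Stein structures, with equal Chern classes and identical contact boundary, on the complement of a curve in a fake projective plane. Our manifolds are built from relatives of Gompf's infinite order corks \cite{Go17}, the simplest of which was recently shown to be Stein by Teng \cite{Teng}. Theorem \ref{thm:infinite} concerns compact domains, and we make no claim about symplectomorphisms of their completions.
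\end{remark}

\subsection*{Organization}
Sections \ref{sec:sw} and \ref{sec:contact} contain the gauge-theoretic and contact-geometric preparation, including the statement that handle attachments preserve our distinction. Section \ref{sec:chern} constructs the auxiliary filling. Theorem \ref{thm:finite} is proved in Section \ref{sec:finite}, and Theorem \ref{thm:infinite} in Section \ref{sec:infinite}.

\section{Seiberg--Witten preliminaries}\label{sec:sw}

Manifolds are smooth, compact and oriented. Contact structures are positive and cooriented, and $\simeq$ denotes isotopy. Homology has integer coefficients.

\subsection{Closed $4$-manifolds}
A symplectic form $\omega$ on $X$ determines a $\Spinc$ structure $\s_\omega$ with $c_1(\s_\omega)=c_1(TX,\omega)$.

\begin{theorem}[\cite{Ta94,Ta95}]\label{thm:taubes}
Let $(X,\omega)$ be closed with $b^+(X)\geq2$. Then $\SW(X,\s_\omega)=\pm1$. If $\SW(X,\s)\neq0$, then $(c_1(\s)-c_1(\s_\omega))\cdot[\omega]\geq0$.
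\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{MMS}}]\label{thm:mms}
Let $P$ be a $4$-manifold with $\partial P=T^3$ and $b^+(P)\geq2$, and let $\mathfrak t$ be a $\Spinc$ structure on $P$ whose Chern class vanishes on $\partial P$. For primitive $\gamma\in H_1(T^3)$, let $P_\gamma$ be the filling by $T^2\times D^2$ that kills $\gamma$. With suitable homology orientations, the sum of $\SW(P_\gamma,\s)$ over the extensions $\s$ of $\mathfrak t$ is a linear function of $\gamma$.
\end{theorem}

\subsection{Fillings and caps}
A symplectic manifold \emph{weakly fills} a contact structure on a boundary component if its form is positive on the contact planes and the orientations agree. By a \emph{cap} we mean a connected strong concave filling with $b^+\geq2$. We use the following facts.

\begin{enumerate}
\item[(F1)] Weinstein $1$- and $2$-handles can be attached to a Stein domain \cite{El90,Go98} or to a weak filling \cite{EH1}, and the result is of the same kind. The cohomology class of the form on the original piece is unchanged. A $2$-handle is attached along a Legendrian knot with framing one less than the contact framing. By stabilization, any knot can be used with any sufficiently negative framing.
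\item[(F2)] A weakly filled boundary component can be closed off symplectically \cite{El04,Et04}.
\item[(F3)] Every closed connected contact $3$-manifold has a cap \cite{EH2}.
\item[(F4)] A weak filling of a homology sphere becomes strong after a collar is added \cite{OO,El04}. It can then be glued to any cap, suitably rescaled.
\end{enumerate}

\subsection{Torus twists}
Let $T=\R^2/\Z^2$ be a torus in a $3$-manifold $Y$, with collar $\nu T=T\times[0,1]$. The \emph{twist} along $T$ in the direction $\lambda\in\Z^2$ is the map $(y,u)\mapsto(y+\chi(u)\lambda,u)$, extended by the identity, where $\chi$ increases from $0$ to $1$. We use the same name for any map isotopic to this one within $\nu T$.

If two $4$-manifolds are glued along a homology sphere, $\Spinc$ structures $\s$ and $\s'$ on the pieces determine a unique structure $\s\#\s'$ on the union.

\begin{lemma}\label{lem:affine}
Let $Y=\partial Z=-\partial C$ be a homology sphere, with $b^+(C)\geq2$, and let $\phi$ be a torus twist of $Y$. Fix $\Spinc$ structures $\s$ on $Z$ and $\s'$ on $C$. Then there are integers $p,q$ such that
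\[
|\SW(Z\cup_{\phi^k}C,\s\#\s')|=|p+qk|\qquad\text{for all }k\in\Z .
\]
\end{lemma}

\begin{proof}
Let $P$ be the complement in $Z\cup C$ of a neighborhood $T\times D^2$ of $\nu T$, and put $\gamma=[\partial D^2]$. Regluing by $\phi^k$ turns this neighborhood into another copy of $T\times D^2$, with meridian $\gamma+k\lambda$ for a suitable orientation of $\gamma$. Thus $Z\cup_{\phi^k}C=P_{\gamma+k\lambda}$.

The core torus is isotopic to $T$, which bounds in $Y$. So the restriction $\mathfrak t$ of $\s\#\s'$ to $P$ has trivial Chern class on $\partial P$, and it has exactly one extension to each $P_{\gamma+k\lambda}$. That extension is $\s\#\s'$, because $P$ contains slightly shrunken copies of $Z$ and $C$. Now apply Theorem \ref{thm:mms}.
\end{proof}

\section{Contact structures and handle attachments}\label{sec:contact}

\subsection{Contact structures on mapping tori}\label{sub:tori}
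Let a multicurve $\Gamma$ divide a closed surface $\Sigma$ into subsurfaces $R_+$ and $R_-$ with no closed components. Let $h$ be a diffeomorphism supported in the interior of $R_+\sqcup R_-$. The mapping torus $\Sigma_h$ has a circle coordinate $t$ and is oriented by $dt\wedge\mathrm{vol}_\Sigma$.

Choose a function $f$ on $\Sigma$ that is positive inside $R_+$, negative inside $R_-$, vanishes transversely on $\Gamma$, and equals $\pm1$ away from $\Gamma$. Choose a $1$-form $\beta$ on $\Sigma_h$ with $\beta(\partial_t)=0$ and
\begin{equation}\label{eq:adapted}
f\,d\beta+\beta\wedge df>0\quad\text{on every fiber.}
\end{equation}
We take $\beta$ independent of $t$ near $\Gamma$, where its kernel in $T\Sigma$ can be any prescribed line field transverse to $\Gamma$. The form $\alpha=f\,dt+\epsilon\beta$ satisfies
\[
\alpha\wedge d\alpha=\epsilon\,dt\wedge(f\,d\beta+\beta\wedge df)+O(\epsilon^2),
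\]
so it is contact for small $\epsilon>0$. We call $\ker\alpha$ \emph{adapted} to $\Gamma$. Condition \eqref{eq:adapted} is convex in $\beta$ and is preserved when $f$ and $\beta$ are multiplied by a common positive function. By Gray's theorem, all adapted structures are isotopic.

For $h=\mathrm{id}$ these are the circle-invariant structures of \cite{Gi01}. In general they are the structures supported by the spinal open book with pages $R_+$ and $-R_-$ and annular vertebrae \cite{BV,LVW}. We need two standard consequences.

\begin{enumerate}
\item[(S1)] A nonseparating curve in $R_\pm$ can be made Legendrian in a fiber by the choice of $\beta$. Legendrian surgery on it inserts a right-handed Dehn twist, relative to the orientation of $\Sigma$, into $h$. The new structure is adapted and is unchanged away from the curve. This is the same local computation as for open books \cite{Gay02}; see \cite[Section 3]{BV}.
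\item[(S2)] Let $F$ be a connected surface with boundary, and let $h_F$ be a diffeomorphism supported in its interior. Put $\Sigma=\partial(F\times[-1,1])$, $\Gamma=\partial F\times\{0\}$ and $h=h_F\times\mathrm{id}$. The mapping torus of $F\times[-1,1]$ is an $F$-bundle over an annulus, and it is a Stein filling of the adapted structure \cite[Theorem 1.2 and Appendix]{BV}.
\end{enumerate}

\subsection{Weak fillings from flows}
A \emph{flow structure} on a $3$-manifold $M$ with boundary $\Sigma$ consists of a closed $1$-form $\eta$ and a closed $2$-form $\Omega$ with $\eta\wedge\Omega>0$, subject to a boundary condition. Let $v$ be the vector field with $\iota_v\Omega=0$ and $\eta(v)=1$. We require that the outward component of $v$ vanish transversely along a multicurve $\Gamma\subset\Sigma$, and that along $\Gamma$ the field $v$ point from the region $R_-$ where it enters $M$ to the region $R_+$ where it exits. The next lemma is a variant of Giroux's weak fillings of $T^3$ \cite{Gi94}.

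\begin{lemma}\label{lem:weak}
Let $h$ be a diffeomorphism of $M$ that preserves $\eta$ and $\Omega$ and is the identity near $\Gamma$. Let $(f,\beta)$ be as in Section \ref{sub:tori}, with $\beta(v)=0$ along $\Gamma$. Then the symplectic form $\omega=\eta\wedge dt+\Omega$ on the mapping torus $M_h$ weakly fills $\ker(f\,dt+\epsilon\beta)$ for small $\epsilon$.
\end{lemma}

\begin{proof}
The form $\omega^2=-2\,dt\wedge\eta\wedge\Omega$ induces the orientation $dt\wedge\mathrm{vol}_\Sigma$ on the boundary. There
\[
\alpha\wedge\omega=dt\wedge(f\,\Omega+\epsilon\,\beta\wedge\eta).
\]
The form $f\,\Omega|_\Sigma$ is nonnegative and vanishes only on $\Gamma$. Along $\Gamma$ we have $\beta(v)=0$, $\eta(v)>0$ and $df(v)>0$. So $\beta\wedge\eta$ is a positive multiple of $\beta\wedge df$, which is positive by \eqref{eq:adapted}.
\end{proof}

Flow structures can be modified in two ways.

\smallskip
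\emph{Attaching a handle.} Near a point of $\Gamma$, the projection of $\Sigma$ along $v$ has a fold. Hence $M$ has the local form $\{(y,u):u^2\leq\varrho(y)\}$, where $y$ ranges over a half-disk and $\varrho$ vanishes transversely along its straight edge. In these coordinates $\Omega$ is an area form in $y$, and $\eta=dg$ with $\partial g/\partial u>0$. Given two points of $\Gamma$, join their half-disks by an oriented band and extend $\varrho$, the area form and $g$. This attaches a $1$-handle to $M$ and changes $\Gamma$ by an oriented band sum.

\smallskip
\emph{Inserting a surface.} An orbit from $R_-$ to $R_+$ has a neighborhood $D^2\times[-1,1]$ on which $\Omega$ and $\eta=dg$ have the form just described. Replace $D^2$ by any surface $F^*$ with one boundary circle. Extend the area form, and extend $g$ so that $g=u$ outside a collar of $\partial F^*$. Every mapping class of $F^*$ then has an area-preserving representative $h^*$ supported outside this collar, and $h^*\times\mathrm{id}$ preserves the flow structure.

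\subsection{Naturality under handle attachment}
Fix a contact manifold $(Y,\xi)$ and a torus twist $\phi$ supported in $\nu T$. Write $\xi_k=\phi^k_*\xi$, so that all $\xi_k$ agree outside $\nu T$. Recall that the determinant line bundle of a weak filling restricts on the boundary to the contact plane bundle.

\begin{definition}
A \emph{test filling} for $(Y,\xi,\phi)$ is a connected $4$-manifold $Z$ with $\partial Z=Y$, together with symplectic forms $\omega_0,\omega_1$ that weakly fill $\xi_0,\xi_1$, and generic sections $\sigma_0,\sigma_1$ of their determinant bundles, such that:
\begin{enumerate}
\item the sections agree on $Y\setminus\nu T$ and have no zeros on $\nu T$;
\item the closed $2$-cycle $\Delta=\sigma_1^{-1}(0)-\sigma_0^{-1}(0)$ has positive area for both $\omega_0$ and $\omega_1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:persist}
If $(Y,\xi,\phi)$ has a test filling, then so does the result of attaching Weinstein handles away from $\nu T$.
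\end{lemma}

\begin{proof}
Attach the same handles to $(Z,\omega_0)$ and to $(Z,\omega_1)$, using (F1). Over the handles both determinant bundles are that of the standard Weinstein handle, and the two sections agree on the attaching regions. Extend them in the same way. The new zeros cancel in $\Delta$, so its homology class and its areas are unchanged.
\end{proof}

\begin{proposition}\label{prop:count}
Let $Y$ be a homology sphere and $Z$ a test filling for $(Y,\xi,\phi)$. For every $k$ and every cap $C$ of $\xi_k$, with canonical $\Spinc$ structure $\s_C$,
\[
|\SW(Z\cup C,\s_{\omega_0}\#\s_C)|=|k-1|.
\]
\end{proposition}

\begin{proof}
Let $X_j$ be obtained by gluing $C$ to $Z$ with $\phi^{j-k}$, so that $C$ caps $\xi_j$. By Lemma \ref{lem:affine}, $|\SW(X_j,\s_{\omega_0}\#\s_C)|=|p+qj|$ for some $p,q$.

By (F4), $X_0$ is symplectic with canonical structure $\s_{\omega_0}\#\s_C$, so $|p|=1$. Likewise $X_1$ has a symplectic form $\omega$ with canonical structure $\s_{\omega_1}\#\s_C$, and
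\[
\bigl(c_1(\s_{\omega_0}\#\s_C)-c_1(\s_{\omega_1}\#\s_C)\bigr)\cdot[\omega]=-\int_\Delta\omega_1<0 .
\]
Theorem \ref{thm:taubes} gives $p+q=0$. Hence $|p+qk|=|k-1|$.
\end{proof}

The following is our integer-valued version of the principle used in \cite[Section 5.3]{WZ}.

\begin{proposition}\label{prop:distinct}
Let $Y$ be a homology sphere and suppose that $(Y,\xi,\phi)$ has a test filling. Let $V$ be a smooth homology cobordism from $Y$ to $Y'$, and let $k\neq l$. Suppose that for $j=k,l$ the manifold $V$ carries a Weinstein cobordism structure from $\xi_j$ to $\xi'_j$. Then $\xi'_k\not\simeq\xi'_l$.
\end{proposition}

\begin{proof}
Suppose that $\xi'_k\simeq\xi'_l$, with $k<l$. After an isotopy we can use one cap $C'$ for both. The smooth manifold $V\cup C'$ is then a cap for $\xi_k$ and also a cap for $\xi_l$. Its two canonical $\Spinc$ structures coincide, since $H^2(V)=0$ and $Y'$ is a homology sphere. Glue it to $Z$ by $\phi^{-l}$. It now caps both $\xi_0$ and $\xi_{k-l}$. By Proposition \ref{prop:count}, the same Seiberg--Witten invariant has absolute value $1$ and also $|k-l-1|\geq2$, a contradiction.
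\end{proof}

\section{A Chern class computation}\label{sec:chern}

In this section we construct test fillings. The model was suggested by the behavior of circle-invariant contact classes under Dehn twists of the dividing set in \cite{HKM}, although we use no result from that paper.

Let $\Gamma$ and $a$ be separating curves in a closed connected surface $\Sigma$ that meet transversely in two points, and let $A$ be a thin annulus around $a$. The complement of $A\cup\Gamma$ has four components. Suppose that each of them contains two disjoint subsurfaces with connected boundary and planar complement, and that $h$ is supported inside these eight subsurfaces. In each component we require that one of the two be a \emph{positive torus}. This means a once-punctured torus on which $h$ is the product of right-handed Dehn twists about two curves meeting once. On the other subsurface $h$ is arbitrary.

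\begin{proposition}\label{prop:test}
There are a contact structure $\xi$ on $\Sigma_h$, adapted to $\Gamma$ and independent of $t$ over $A$, and a twist $\phi$ along $S^1\times a$ in one of the directions $\pm a$, such that $(\Sigma_h,\xi,\phi)$ has a test filling.
\end{proposition}

\begin{proof}
Let $h_0$ agree with $h$ outside the four positive tori and be the identity on them. By (S1) and Lemma \ref{lem:persist}, it suffices to find a test filling for $\Sigma_{h_0}$. We choose $\beta$ below so that the eight curves needed for (S1) are Legendrian.

\smallskip
\emph{Step 1: a flow on $T^2\times[-1,1]$.}
Let $Q=[-1,1]\times\R/6\Z\times\R/\Z$, with coordinates $(s,x,z)$. Choose a Morse function $w(x)$ whose critical points are exactly $2,4,5,6$ and whose zeros are exactly $\frac12,\frac72,\frac92,\frac{11}2$. Then $ww''<0$ at the critical points. Put $G=(1+s^2)w(x)$ and
\[
\eta=dz,\qquad \Omega=ds\wedge dx+dG\wedge dz,\qquad v=G_x\partial_s-G_s\partial_x+\partial_z .
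\]
On $s=\pm1$ the outward component of $v$ is $\pm2w'$. At its zeros, its derivative along $v$ is $-4ww''>0$. So this is a flow structure. Each boundary torus has four dividing circles, at $x=2,4,5,6$. Over each zero of $w$, the orbits run from one boundary torus to the other. Fix one such orbit for each zero, with its endpoints away from $z=0$.

Call $\mathbb T=\{s=1\}$ the outer boundary, and put $\delta_j=\{x=j\}\subset\mathbb T$ for $j=1,\dots,6$. We regard these circles as vertical.

\smallskip
\emph{Step 2: two flow structures on one manifold.}
The circles $\delta_1,\delta_2,\delta_3$ cross the rectangle $B=[\frac45,\frac{16}5]\times[\frac25,\frac35]\subset\mathbb T$ in three segments. Replace these segments in one of two ways.
\begin{enumerate}
\item[$(+)$] Join the bottom ends of the segments of $\delta_2$ and $\delta_3$ by an arch, the top ends of $\delta_1$ and $\delta_2$ by an inverted arch, and the bottom end of $\delta_1$ to the top end of $\delta_3$ by a long arc.
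\item[$(-)$] Use the mirror image of $(+)$ in the line $x=2$.
\end{enumerate}
The arch lies in $z<\frac12$ and the inverted arch in $z>\frac12$, and each has one nondegenerate horizontal tangency. The long arc has no horizontal tangency and agrees with $\delta_2$ near $z=\frac12$.

In each case $\delta_1\cup\delta_2\cup\delta_3$ becomes a single circle $\delta^\pm$ isotopic to $\delta_2$. Let $U\subset Q$ be a thin collar over $\{\frac34\leq x\leq\frac{13}4\}$. Choose diffeomorphisms $r_\pm$ of $Q$, supported in $U$ and away from $z=\frac12$, with $r_\pm(\delta_2)=\delta^\pm$. Push the flow structure forward by $r_\pm$, and call the resulting vector fields $v_\pm$. Outside $B$, the regions $R_\pm$ of either structure alternate among the six strips between the $\delta_j$.

We arrange two further properties by the choice of $r_\pm$. First, the two structures coincide near the points $(1,0),(2,0),(3,0)$ of $\mathbb T$. This is possible because the original structure is invariant under translation in $z$. Second, $v_+$ and $v_-$ span the same line field along $\delta^\pm\setminus B$. This is achieved by shearing along $\delta^\pm$.

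For $j=1,2,3$, attach a handle joining $(j,0)$ to $(7-j,0)$, in the same way for both structures. We obtain a manifold $M$ with two flow structures, which agree outside $U$. Let $\Gamma^\pm$ be their dividing sets on the outer boundary.

\smallskip
\emph{Step 3: the outer boundary.}
The $j$th handle band-sums $\delta_j$ and $\delta_{7-j}$ into a curve $\gamma_j$. The curves $\gamma_1,\gamma_2,\gamma_3$ cut the outer boundary, which has genus four, into a row of four pieces of genus one. In order, these pieces contain the strips
\[
[0,1],\qquad [1,2]\cup[5,6],\qquad [2,3]\cup[4,5],\qquad [3,4].
\]
So each contains the endpoint of one of the four fixed orbits.

The sets $\Gamma^\pm$ arise from $\gamma_1\cup\gamma_2\cup\gamma_3$ by the two replacements in $B$. Let $A$ be an annular neighborhood of $\gamma_2\cup B$. Its core is separating, and each $\Gamma^\pm$ is a connected curve that crosses $A$ in two arcs. In $\Gamma^+$, the arc starting at the bottom end of $\delta_1$ crosses directly, while the arc starting at its top end goes once around $A$ upwards. In $\Gamma^-$, the first arc goes once around downwards, while the second crosses directly. Hence $\Gamma^+=\tau(\Gamma^-)$ for a Dehn twist $\tau$ supported in $A$. We choose $\tau$ so that it also matches the line fields spanned by $v_-$ and $v_+$ along these curves.

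The complement of $A\cup\Gamma^\pm$ consists of the four pieces above, with the middle two cut along $B$. These are four once-punctured tori. Along the four fixed orbits, insert copies of the four arbitrary subsurfaces of $\Sigma$, oriented so that they appear on the outer boundary with their given monodromies.

Two separating curves meeting twice have a standard neighborhood, a four-holed sphere, which has a reflection preserving each of the four regions. So, for either sign, there is an orientation-preserving identification of the outer boundary with $\Sigma$ that takes $\Gamma^\pm$ to $\Gamma$, the annulus to $A$, and the monodromy to $h_0$. The original four punctured tori correspond to the positive tori.

Choose an adapted structure $\xi^-$ for $\Gamma^-$, with $\beta(v_-)=0$ along $\Gamma^-$ and with $\beta$ independent of $t$ over $A$. Let $\xi^+$ be its image under $\mathrm{id}\times\tau$. By Lemma \ref{lem:weak}, the mapping torus of $M$ has symplectic forms $\omega_\pm$ that weakly fill $\xi^\pm$. They agree near the inner boundary, where they also weakly fill an adapted structure. Close off the inner boundary by (F2), and call the result $Z$.

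\smallskip
\emph{Step 4: the cycle $\Delta$.}
Let $U'\subset M$ be the union of $U$, a thin collar over $\delta_5$, and the second handle. We may assume that $U'$ contains $A$ and misses the inserted surfaces. Outside $S^1\times U'$, both the symplectic forms and the contact structures agree.

The bundle $\xi^-$ is trivial over $S^1\times A$, so we can choose a generic determinant section $\sigma_-$ with no zeros there. Choose $\sigma_+$ to be equal to $\sigma_-$ outside $S^1\times U'$ and equal to $(\mathrm{id}\times\tau)_*\sigma_-$ on $\partial Z$. Then $\Delta=\sigma_+^{-1}(0)-\sigma_-^{-1}(0)$ is a cycle in $S^1\times U'$.

The slice $\{z=0\}\subset Q$ extends across the handles, by three bands, to a surface $S$ whose outer boundary misses $\Gamma^\pm$ and $A$. The group $H_2(S^1\times U')$ is generated by $S^1\times\delta_2$ and $S^1\times\delta_5$. Suitably oriented, each of these tori has area $1$ for both $\omega_\pm$ and meets $\{0\}\times S$ once positively. Therefore both areas of $\Delta$ equal the intersection number $\Delta\cdot S$, computed in $S^1\times U'$. We claim that it is $\pm2$.

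The tangent bundle of the mapping torus is the symplectic sum of $\ker\eta\subset TM$ and the trivial bundle spanned by $v$ and $\partial_t$. So the determinant bundle of $\omega_\pm$ is $TM/v_\pm$. Along the outer boundary of $S$, the contact planes are close to the tangent planes of the surface, and the identification with $TM/v_\pm$ is the projection, up to homotopy. Thus $\Delta\cdot S$ is, up to sign, the difference of the Euler numbers of $TM/v_+$ and $TM/v_-$ over $S$, relative to a common trivialization on the boundary. The handles and the inserted surfaces do not contribute, since the structures agree there.

For $c=0,\frac12$, let $n_\pm(c)$ be the Euler number of $TQ/v_\pm$ over the slice $\{z=c\}$, relative to the section $\partial_z$ on its boundary. This section has no zeros on the boundary, because the dividing curves are vertical where they meet these slices. We have shown that
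\[
\Delta\cdot S=\pm\bigl(n_+(0)-n_-(0)\bigr).
\]
The two structures agree near $z=\frac12$, so $n_+(\frac12)=n_-(\frac12)$. The difference $n_\pm(\frac12)-n_\pm(0)$ counts the zeros of $\partial_z$ modulo $v_\pm$ on $\partial Q\cap\{0\leq z\leq\frac12\}$. Such zeros lie on the dividing curves. To count them we may homotope $v_\pm$, through fields transverse to these curves, until it is orthogonal to them. The zeros are then the horizontal tangencies, and there is exactly one: the top of the arch.

In coordinates centered at that point, the field along the boundary is modeled on
\[
\varepsilon\bigl(2x\,\partial_x+\partial_z+(z+x^2)\,\partial_s\bigr),
\]
where $\varepsilon=\pm1$ is the sign of the region above the arch. So the zero is nondegenerate. The arch spans the strip $[2,3]$ in case $(+)$ and the strip $[1,2]$ in case $(-)$, so the two values of $\varepsilon$ are opposite. Changing $\varepsilon$ reverses the orientation of $TQ/v$ and hence the sign of the zero. It follows that $n_+(0)-n_-(0)=\pm2$, as claimed.

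Both areas of $\Delta$ are therefore $2$, or both are $-2$. In the first case take $\xi=\xi^-$ and $\phi=\mathrm{id}\times\tau$. In the second take $\xi=\xi^+$ and $\phi=\mathrm{id}\times\tau^{-1}$. In either case $Z$ is a test filling.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

We proceed in three stages, starting with a homology $S^1\times B^3$.

\subsection{A thickened knot exterior}
Let $F_0,\dots,F_4$ be once-punctured tori, and let
\[
F=(F_1\natural F_2)\,\natural\,F_0\,\natural\,(F_3\natural F_4).
\]
Let $h_F$ be the monodromy of the figure-eight knot $K_0$ on $F_0$. On $F_1$ and $F_3$, let it be the product of right-handed twists about two curves meeting once, and on $F_2$ and $F_4$ the inverse of this product. The mapping torus of $h_F$ is the exterior $E(K)$ of $K=K_0\#K'$, where $K'$ is a sum of two square knots. Define $\Sigma$, $\Gamma$ and $h$ as in (S2), and put
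\[
W_0=E(K)\times[-1,1],\qquad \partial W_0=\Sigma_h .
\]

Let $b\subset F$ be the arc that cuts off $F_1\natural F_2$, and let $D=b\times[-1,1]$. Let $a'\subset F_0\times\{1\}$ be parallel to $\partial F_0$ and enclose the support of $h$ in $F_0\times\{1\}$. Let $a$ be the band sum of $\partial D$ and $a'$ along an arc in $F\times\{1\}$ that misses the support of $h$. After a small push, $a$, $a'$ and $\partial D$ bound a pair of pants $\Pi\subset\Sigma$ on which $h$ is the identity.

The curve $a$ separates $\Sigma$ and meets $\Gamma$ twice. The four complementary regions contain, respectively,
\[
F_1\times\{1\},\qquad F_2\times\{-1\},\qquad F_3\times\{1\},\qquad F_4\times\{-1\}.
\]
These are positive tori, because $\Sigma$ induces the opposite orientation on $F\times\{-1\}$. Hence Proposition \ref{prop:test} applies. Fix the resulting $\xi$, the twist $\phi$ along $T=S^1\times a$, and the test filling.

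\begin{lemma}\label{lem:stein}
For every $k$, there is a Stein structure on $W_0$ that induces $\xi_k=\phi^k_*\xi$.
\end{lemma}

\begin{proof}
For $k=0$ this is (S2). Push the interior of the annulus $\Pi\cup D$ into $F\times[-1,1]$. The result is a properly embedded annulus with boundary $a\cup a'$, disjoint from the support of $h_F\times\mathrm{id}$. The Dehn twist along it commutes with $h_F\times\mathrm{id}$, so it defines a diffeomorphism $\psi$ of $W_0$. For the appropriate direction of twisting,
\begin{equation}\label{eq:psi}
\psi|_{\partial W_0}=\phi\circ(\phi')^{-1},
\end{equation}
where $\phi'$ is a twist along $S^1\times a'$ in the direction $\pm a'$. The curve $a'$ is disjoint from $\Gamma$, so $\phi'$ takes adapted structures to adapted structures. Therefore $\psi^k_*\xi\simeq\xi_k$. Push the Stein structure forward by $\psi^k$ and adjust it by an isotopy.
\end{proof}

\subsection{A contractible manifold}
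Choose a point of $\Gamma$ just outside $A$, and let $\mu$ be the circle over it. This is a meridian of $K$. It is Legendrian for every $\xi_k$, with contact framing given by the torus $S^1\times\Gamma$. Let $W_1$ be obtained from $W_0$ by attaching a Weinstein $2$-handle along $\mu$, and put $Y_1=\partial W_1$.

The meridian normally generates the knot group and generates its homology, so $W_1$ is contractible and $Y_1$ is a homology sphere. We keep the notation $\phi$ and $\xi_k$ on $Y_1$. By Lemmas \ref{lem:stein} and \ref{lem:persist}, every $\xi_k$ is induced by a Stein structure on $W_1$, and $(Y_1,\xi,\phi)$ has a test filling.

\subsection{Hyperbolic boundary}
We use a theorem of Myers \cite[Theorem 1.1]{My}, combined with Thurston's hyperbolization theorem \cite{Th82}: in a connected $3$-manifold whose boundary is empty or a union of tori, every knot is homotopic to one with hyperbolic exterior.

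\begin{proof}[Proof of Theorem \ref{thm:finite}]
Attach a $1$-handle to $W_1$ away from $\nu T$. In $Y_1\#(S^1\times S^2)$, choose a knot $L$ that is homotopic to $S^1\times\{pt\}$ and has hyperbolic exterior $E$. Let $W(n)$ be obtained by attaching a $2$-handle along $L$ with framing $n$, measured from a fixed reference framing. The two handles cancel up to homotopy. So they form a homology cobordism $V(n)$ from $Y_1$ to $Y(n)=\partial W(n)$, and $W(n)$ is contractible.

For $|n|$ large, $Y(n)$ is hyperbolic and the core of the filling is its unique shortest geodesic \cite{Th79}. Every isometry of $Y(n)$ then restricts to a diffeomorphism of $E$. If this restriction is isotopic to the identity, the isometry acts on $\pi_1Y(n)$ by an inner automorphism and so is the identity. Every diffeomorphism of $Y(n)$ is isotopic to an isometry \cite{GMT}. Hence the mapping class group of $Y(n)$ has order at most $g$, the order of the finite mapping class group of $E$. Note that $g$ does not depend on $n$.

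Given $N$, consider $\xi_1,\dots,\xi_{2gN}$. For all sufficiently negative $n$, the knot $L$ has a Legendrian representative with contact framing $n+1$ in each of these finitely many structures. Thus the single smooth cobordism $V(n)$ is Weinstein for each of them, and $W(n)$ has $2gN$ Stein structures. By Proposition \ref{prop:distinct}, their contact boundaries are pairwise non-isotopic. A contactomorphism class contains at most $2g$ isotopy classes, even if we allow the coorientation to be reversed. So at least $N$ contactomorphism classes occur.

Finally, the volumes of the $Y(n)$ are less than that of $E$ and converge to it \cite{Th79}. Hence the $W(n)$ represent infinitely many diffeomorphism types.
\end{proof}

\section{Results for infinite families}\label{sec:infinite}

To keep all the $\xi_k$ at once we must keep the torus $T$, and the mapping class group of the boundary is then infinite. We therefore determine which twists along $T$ extend over the $4$-manifold. We will repeatedly use the following observation. Suppose that a boundary diffeomorphism extends over a $4$-manifold. If another $4$-manifold is attached along a region where the map is the identity, then the map extends over the union.

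Enlarge $A$ slightly, on one side, to an annulus $A^+$ containing the point below $\mu$. The surgery on $\mu$ turns $S^1\times A^+$ into a submanifold $\mathcal N\cong T^2\times[0,1]$ of $Y_1$. Let $\rho$ be the twist along $T$ in the direction $\partial_t$. Up to isotopy in $\nu T$, the maps $\rho$ and $\phi$ commute and generate all twists along $T$.

\begin{lemma}\label{lem:rho}
The twist $\rho$ extends over $W_1$, and $\rho_*\xi_k\simeq\xi_k$ by an isotopy supported in $\nu T$.
\end{lemma}

\begin{proof}
The first statement follows from Gompf's argument for meridional twists \cite{Go17b}, which we recall. Let $T'\subset S^1\times A^+$ be parallel to $T$, with $\mu$ between them. Rotate the region between $T$ and $T'$ once in the direction $a$. This is an isotopy of $\partial W_0$ from the identity to a map that consists of opposite twists along $T$ and $T'$ and is the identity near $\mu$. So that map extends over $W_1$. In $Y_1$ the two tori are still parallel, but the surgery identifies the class $a$ on one with $a\pm\mu$ on the other. The map is therefore isotopic to $\rho^{\pm1}$.

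For the second statement, write $\rho(t,y)=(t+\chi(y),y)$ on $S^1\times A$, where $\chi$ equals $0$ near one boundary circle of $A$ and $1$ near the other. The structure $\xi_k$ is independent of $t$ there. Its images under $(t,y)\mapsto(t+c\chi(y),y)$, for $0\leq c\leq1$, form a path of contact structures that is constant near the boundary of $S^1\times A$. Apply Gray's theorem.
\end{proof}

\begin{lemma}\label{lem:phi}
If $m\neq0$, then $\phi^m$ does not extend over $W_1$.
\end{lemma}

\begin{proof}
Let $C_0$ be obtained from $E(K_0)\times[-1,1]$ by attaching a $2$-handle along a meridian with framing $\pm1$. Gompf \cite[Theorems 1.2 and 1.5]{Go17} proved that no nonzero power of the longitudinal twist, along a torus bounding one of the two copies of $E(K_0)$ in $\partial C_0$, extends over $C_0$. We reduce to this statement.

The map $\psi$ is the identity near $\mu$, so it extends over $W_1$. By \eqref{eq:psi}, if $\phi^m$ extends over $W_1$ then so does $(\phi')^m$. The map $\phi'$ is the longitudinal twist along the torus $S^1\times a'$, which bounds a copy of $E(K_0)$.

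Choose an arc in $F$ that separates $a'$ and the point below $\mu$ from the supports of the four trefoil monodromies. It determines a solid torus $\Theta$ that splits $W_0$ into $E(K_0)\times[-1,1]$ and $E(K')\times[-1,1]$. The second piece is the exterior of the standard ribbon disk for $K'\#\overline{K'}$, and $\Theta$ is the normal circle bundle of this disk. The rest of the boundary of this piece is the exterior of $K'\#\overline{K'}$, on which $\phi'$ is the identity.

The ribbon disk is one half of the $1$-twist spin of $K'$, which is unknotted by Zeeman's theorem \cite{Ze}. So there is a concordance from $K'\#\overline{K'}$ to the unknot whose union with the ribbon disk is a standard disk. Attach the exterior of this concordance to $W_1$. This turns the second piece into a collar $\Theta\times[0,1]$, and hence turns $W_1$ into $C_0$. An extension of $(\phi')^m$ over $W_1$ would thus give an extension over $C_0$, which forces $m=0$.
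\end{proof}

Next we remove the other symmetries of the boundary. The use of invertible cobordisms for this purpose is due to Akbulut and Ruberman \cite{AR}. Here we build them from Weinstein handles.

The complement of the interior of $\mathcal N$ in $Y_1$ has two components $M_1$ and $M_2$, each with torus boundary. Attach a $1$-handle with both feet in $M_i$. By Myers' theorem, choose a knot $L_i\subset M_i\#(S^1\times S^2)$ that is homotopic to $S^1\times\{pt\}$ and has hyperbolic exterior. All the $\xi_k$ agree on $M_i$. So one Legendrian representative of $L_i$ serves for every $k$, and we stabilize it until Legendrian surgery yields a hyperbolic manifold $M_i'$. Let $W$ be the result of attaching these four handles to $W_1$. Then $W$ is contractible, and
\[
Y=\partial W=M_1'\cup\mathcal N\cup M_2'
\]
is irreducible. For every $k$ we obtain a Stein structure $J_k$ on $W$. Its boundary structure is again the image under $\phi^k$ of that of $J_0$, and we still call it $\xi_k$.

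\begin{lemma}\label{lem:final}
If $\rho^j\phi^m$ extends over $W$, then $m=0$.
\end{lemma}

\begin{proof}
The new handles are attached away from $\mathcal N$, so $\rho$ extends over $W$ by Lemma \ref{lem:rho}. Hence $\phi^m$ extends over $W$.

Let $V_i$ be the relative cobordism from $M_i$ to $M_i'$ given by the two handles. We use Mazur's doubling argument \cite{Ma}. The double $V_i\cup_{M_i'}\overline{V_i}$ is obtained from $M_i\times[-1,1]$ by taking the connected sum with $S^1\times S^3$ and performing surgery on a circle homotopic to $S^1\times\{pt\}$. Homotopic circles in a $4$-manifold are isotopic, and surgery on $S^1\times\{pt\}$ with either framing undoes the connected sum. So the double is diffeomorphic to $M_i\times[-1,1]$ relative to its boundary.

Attaching $\overline{V_1}$ and $\overline{V_2}$ to $W$ along $M_1'$ and $M_2'$ therefore recovers $W_1$, by a diffeomorphism that is the identity on $\mathcal N$. Thus $\phi^m$ extends over $W_1$, and $m=0$ by Lemma \ref{lem:phi}.
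\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
The structures $\xi_k=\phi^k_*\xi_0$ on $Y$ are contactomorphic. They are pairwise non-isotopic by Proposition \ref{prop:distinct}, applied to the homology cobordism from $Y_1$ to $Y$.

The manifold $Y$ is Haken, and every incompressible torus in it is isotopic to $T$, since $M_1'$ and $M_2'$ are hyperbolic. By Johannson's theorem \cite[Corollary 27.6]{Jo}, the subgroup $\mathcal T$ generated by $\rho$ and $\phi$ has finite index $d$ in the mapping class group of $Y$.

Fix $k_0$. For each $k$ such that $J_k$ is equivalent to $J_{k_0}$, Gray's theorem gives a diffeomorphism $\Phi_k$ of $W$ with $(\Phi_k)_*\xi_{k_0}\simeq\xi_k$. Suppose that the restrictions of $\Phi_k$ and $\Phi_l$ to $Y$ lie in the same right coset of $\mathcal T$. Then $\Phi_l\Phi_k^{-1}$ restricts, up to isotopy, to some $\rho^j\phi^m$. Lemma \ref{lem:final} gives $m=0$. By Lemma \ref{lem:rho},
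\[
\xi_l\simeq\rho^j_*\xi_k\simeq\xi_k,
\]
so $k=l$. Each equivalence class thus contains at most $d$ of the structures $J_k$, and infinitely many classes occur.
\end{proof}

\end{document}
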